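\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\CAN}{\mathrm{CAN}}
\newcommand{\sh}{\mathrm{sh}}

\title{Asymptotically Optimal CRT Sequences for Blind Rendezvous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In blind rendezvous, two anonymous users with unsynchronized clocks hop over sets $A$ and $B$ of channels, taken from $n$ channels, until they visit one channel together. At least $|A||B|$ time slots are needed in the worst case, and the best upper bound since 2014 has been $O(|A||B|\log\log n)$. In this paper, we use the Chinese Remainder Theorem (CRT) to construct hopping sequences which meet within $(1+\epsilon)|A||B|$ slots, for all sets larger than a fixed power of $\log\log n$. A condition of this form is necessary. For sets of any common size $k\le n/2$, we show that the optimal time equals a covering array number up to a constant factor, and that it is $(k/2+o(1))\log_2\log_2 n$ when $k$ is fixed. We also construct sequences with maximum rendezvous diversity and period $(1+o(1))n^2$, which answers a question of Chang, Sheu and Lin.
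\end{abstract}

{\it Tags:} Blind rendezvous, channel hopping, cognitive radio, CRT sequences, covering arrays.

\section{Introduction}

\subsection{Background and Motivation}

Two cognitive radios must find each other before they can communicate. Each of them has access to its own subset of $n$ channels, and visits one channel per time slot. In the blind model the users have no identities, no assigned roles and no common clock. The hopping sequence of a user is determined by its channel set alone. The problem is to minimize the worst-case time until two users with intersecting sets meet.

Chen, Russell, Samanta and Sundaram~\cite{CRSS} showed that sets of sizes $k$ and $\ell$ can meet within $O(k\ell\log\log n)$ slots. They proved the lower bounds $k\ell$ and $\Omega(\log\log n)$, and suggested that the optimal time for sets of size $k$ might be about $k^2$. Later constructions, such as~\cite{FMR}, retain the factor $\log\log n$; see the accounts in~\cite{CSL,JC}. The purpose of this paper is to close the gap between these bounds.

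A related line of work asks for one periodic sequence over all $n$ channels which meets each of its shifts on every channel. This property is called maximum rendezvous diversity, and it forces a period of at least $n^2$~\cite{ZLW}. The period was reduced from about $3n^2$~\cite{DRDS} to about $2n^2$ by Chang, Sheu and Lin~\cite{CSL}, who left open whether the constant can be~1.

A related use of the CRT is the construction of Shum and Wong~\cite{SW} for the collision channel without feedback. They fold a sequence into an array, so that a delay becomes a translation, and place the transmissions of each user along a line. Lines with different generators cross nearly the same number of times under every translation. We use the same folding to force coincidences instead of limiting them. The difficulty is that anonymous users cannot be given different prime periods in advance. We split time into many lanes, and let each user choose a prime in every lane. The choice is arranged so that whatever is lost when two primes agree can be recovered in a small fraction of the time.

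Several tools are borrowed. Clocks with coprime periods were used for rendezvous in~\cite{Theis}, and Singer difference sets in~\cite{Hou,CSL,PPoL}. Our hash families are of the kind studied in~\cite{NSS}. The scheme of~\cite{CRSS} is called as a subroutine on small parts of a channel set. The extreme-term argument in Appendix~\ref{app:detect} is in the spirit of the first and last difference argument of Gargano, K\"orner and Vaccaro~\cite{GKV}; see also~\cite{AA}. The counting in Appendix~\ref{app:converse} adapts a halving argument of Alon, Hanneke, Holzman and Moran~\cite{AHHM}.

\subsection{Main Results}

The sequences are defined in Section~\ref{sec:CRT}. In Section~\ref{sec:prop} we prove the main result, Theorem~\ref{thm:main}: any two sets of sizes $k,\ell\ge C_\epsilon(\log\log n)^{154}$ meet on every common channel within $(1+\epsilon)k\ell$ slots. This matches the lower bound $k\ell$, including the leading constant.

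Section~\ref{sec:small} removes the condition on the sizes. Theorem~\ref{thm:equiv} expresses the optimal time for sets of size $k$ as a covering array number, up to absolute constants. It gives the lower bound $\Omega(k\log\log n)$, so the exponent 154 cannot be replaced by any number below~1. It also gives the exact asymptotics for each fixed~$k$. Theorem~\ref{thm:all} provides one family of sequences for sets of all sizes.

Earlier bounds are listed in Section~\ref{sec:compare}. The question of Chang, Sheu and Lin is answered in Section~\ref{sec:other}.

\subsection{Definitions and Notations}

We write $[n]=\{0,\ldots,n-1\}$ and assume $n\ge4$. The symbol $\log$ stands for the logarithm to base~2.

\begin{definition}
A {\em hopping sequence} for a nonempty set $A\subseteq[n]$ is a map $s_A:\{0,1,2,\ldots\}\to A$. Sets $A$ and $B$ {\em meet within $T$ slots} if for every offset $\tau\ge0$ there is a time $0\le t<T$ with
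\begin{equation}
 s_A(t+\tau)=s_B(t), \label{eq:meet}
\end{equation}
and the same holds with $A$ and $B$ exchanged. They meet {\em on channel $c$} within $T$ slots if the common value can always be taken to be~$c$. The case $A=B$ is allowed.
\end{definition}

\begin{definition}
Let $R(n,k)$ be the least $T$ for which the $k$-subsets of $[n]$ can be given hopping sequences so that any two intersecting ones meet within $T$ slots.
\end{definition}

Whenever a rule does not specify a channel, the user visits its smallest channel. For a set $X$ and an integer $p\ge|X|$, the {\em clock} on $X$ with period $p$ is the sequence whose term $t$ is the element of $X$ of rank $t\bmod p$, if there is one. Ranks start from~0.

\section{The CRT Construction}\label{sec:CRT}

Fix a power of two $w\ge4$, which controls the accuracy. Put
\[ L:=\lceil\log\log n\rceil+3. \]
Let $P$ be the least number of the form $2^j$, with $j$ odd, such that $P\ge C_wL^{11}$. The constant $C_w$ depends only on $w$ and is taken large enough for the estimates below. In particular $P\ge12w^2$. Let $\F$ be the field with $P$ elements. We shall give a sequence to every set of at least $P^{14}$ channels.

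\subsection{The CRT Correspondence}

For pairwise coprime $m_1,\ldots,m_r$, the map
\[ t\mapsto(t\bmod m_1,\ldots,t\bmod m_r) \]
sends any $m_1\cdots m_r$ consecutive integers bijectively onto $\Z_{m_1}\oplus\cdots\oplus\Z_{m_r}$, and turns an offset into a translation. As in~\cite{SW}, we call it the {\em CRT correspondence}. For example, take two clocks with distinct prime periods $p$ and $p'$. A common channel occupies a row of the $p\times p'$ array for one user and a column for the other. The users therefore meet on it within $pp'$ slots.

Let $q:=P^3$, and put
\[ M_1:=q^2+q+1,\qquad M_2:=P^2+P+1. \]
Since $q\equiv1\pmod{M_2}$, we have $M_1\equiv3\pmod{M_2}$. Since $j$ is odd, $M_2\equiv1\pmod 3$. Hence $M_1$ and $M_2$ are coprime. Their product satisfies
\begin{equation}
 M:=M_1M_2=\frac{P^9-1}{P-1}\le\Big(1+\frac1w\Big)P^8\le2P^8. \label{eq:M}
\end{equation}
The times $t$ with $t\equiv e\pmod{M_1}$ and $t\equiv f\pmod{M_2}$ form the {\em lane} $(e,f)$.

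By Singer's theorem~\cite{Singer}, the points of the Desarguesian projective plane of order $q$ can be identified with $\Z_{M_1}$ so that the lines are the translates $D_1+e$ of one set $D_1$. In the same way, the plane of order $P$ has point set $\Z_{M_2}$ and lines $D_2+f$.

\begin{lemma}\label{lem:singer}
Let $i\in\{1,2\}$. For any $\alpha,\beta\in\Z_{M_i}$ and any integer $\tau$, there is an $e\in\Z_{M_i}$ with $\alpha\in D_i+e+\tau$ and $\beta\in D_i+e$.
\end{lemma}

\begin{proof}
Take a line $D_i+e$ through $\alpha-\tau$ and $\beta$.
\end{proof}

\begin{example}
The translates of $D=\{0,1,3\}$ in $\Z_7$ are the lines of the plane of order~2. For $\alpha=2$, $\beta=5$ and $\tau=3$, we can take $e=5$. Indeed $D+8=\{1,2,4\}$ and $D+5=\{5,6,1\}$.
\end{example}

In the second plane we fix a line at infinity and identify the remaining points with $\F^2$. A {\em direction} is a one-dimensional subspace of $\F^2$. Every other line $D_2+f$ meets $\F^2$ in a coset of a direction, denoted by $d(f)$.

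In the first plane we use a theorem of Denniston~\cite{Denniston}. If $q$ is a power of two and $w\ge2$ divides $q$, there is a set $\set K$ of $(q+1)(w-1)+1$ points which meets every line in 0 or $w$ points. Exactly $|\set K|(q+1)/w$ lines meet $\set K$, so $q(q+1-w)/w\ge q^2/(2w)$ lines miss it. The lane $(e,f)$ is called {\em spare} if $D_1+e$ misses $\set K$, and {\em main} otherwise. There are at least $P^8/(2w)$ spare lanes.

Finally, we list the primes in increasing order and color them cyclically with the $MP$ colors in $\Z_{M_1}\times\Z_{M_2}\times\F$. Let $p(\gamma,X)$ be the least prime of color $\gamma$ which is at least $X$. By the prime number theorem, if $C_w$ is large and $X\ge P^{10}$, the interval $[X,(1+1/w)X]$ contains at least $X/(2w\ln X)\ge2P^9\ge MP$ primes. Hence
\begin{equation}
 p(\gamma,X)\le(1+1/w)X\quad\text{for }X\ge P^{10}. \label{eq:prime}
\end{equation}
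We also fix distinct colors $\gamma(y)$ for the points $y\in\F^2$.

\subsection{Keys and Groups}

Each user derives a short key from its channel set.

\begin{lemma}\label{lem:hash}
There are maps $h_x:[n]\to\F^2$, for $x\in\F^L$, with the following property. For every set $A$ of size $k\ge P^{14}$ there is an $x$ such that
\begin{equation}
 |A\cap h_x^{-1}(y)|\le(1+1/w)k/P^2\quad\text{for all }y\in\F^2. \label{eq:group}
\end{equation}
\end{lemma}

\begin{proof}
Choose the maps independently and uniformly. By the Chernoff bound, one map violates~\eqref{eq:group} for a given $A$ with probability at most
\[ P^2e^{-k/(3w^2P^2)}\le e^{-k/(6w^2P^2)}. \]
Since $P^{L-2}\ge12w^2\log n$, all $P^L$ maps do so with probability at most $n^{-2k}$. The sum over all $A$ is at most $\sum_{k\ge1}n^{-k}<1$.
\end{proof}

Fix one such $x$ for each $A$ and call it the {\em key} $x_A$. The sets $A_y:=A\cap h_{x_A}^{-1}(y)$ are the {\em groups} of~$A$.

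The next theorem is the central ingredient. The functionals $\phi_d$ will choose the primes, and the maps in $\set L$ will repair the cases in which two users make the same choice. The point is that there are far fewer maps than directions.

\begin{theorem}\label{thm:detect}
For every $0<\delta\le1$ there is a constant $C(\delta)$ such that the following holds. Let $L\ge1$, and let $\F$ be a field of characteristic two and order $P\ge C(\delta)L^{11}$. Then there are linear functionals $\phi_d:\F^L\to\F$, one for each direction $d$, and a set $\set L$ of at most $\delta P$ linear maps $\F^L\to\F^2$, with this property: if $z\ne0$ and $\phi_d(z)=0$, then $\Lambda z$ is a nonzero vector of $d$ for some $\Lambda\in\set L$.
\end{theorem}

Appendix~\ref{app:detect} contains the proof. In this section and the next we take $\delta=1/(64w)$.

\begin{example}
When $L=2$, let $\phi_d$ be a functional with kernel $d$. The identity map alone then serves all $P+1$ directions.
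\end{example}

Within a single group we use the scheme of~\cite{CRSS}, in the following form. A proof is included in Appendix~\ref{app:pair}.

\begin{lemma}\label{lem:pair}
Let $\nu:=2\lceil\log\log n\rceil+2$. All nonempty subsets of $[n]$ can be given hopping sequences so that, for offsets divisible by $\nu$, any two sets $X$ and $Y$ meet on every common channel within $16\nu|X||Y|$ slots.
\end{lemma}

\subsection{The Hopping Sequences}

The spare lanes are shared among {\em tasks}, in a way which is the same for all users.
\begin{itemize}
\item There is a {\em cross task} for each $(\Lambda,\lambda,u)\in\set L\times\F^*\times\F^2$. It owns $16P^4$ lanes.
\item There is a {\em group task} for each $y\in\F^2$. It owns $256\nu P^4$ lanes.
\end{itemize}
The cross tasks need at most $P^8/(4w)$ lanes in all. The group tasks need $256\nu P^6$, which is also at most $P^8/(4w)$ because $\nu\le2L$ and $C_w$ is large. So there are enough spare lanes. A user {\em runs} a sequence in a task by visiting its terms $0,1,2,\ldots$ in the successive slots owned by that task.

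\begin{construction}\label{con:main}
Let $A$ have size $k\ge P^{14}$ and key $x$. Distribute each group of $A$ over the points of $\set K$ as evenly as possible, and let $\alpha_A(c)$ be the point given to channel~$c$.
\begin{enumerate}
\item Let $(e,f)$ be a main lane such that $D_2+f$ is not the line at infinity. Put
\[ A_{e,f}:=\{c\in A:\alpha_A(c)\in D_1+e,\ h_x(c)\in D_2+f\}. \]
At a time $t$ in this lane, visit term $t$ of the clock on $A_{e,f}$ with period
\begin{equation}
 p\big((e,f,\phi_{d(f)}(x)),\ (1+4/w)k/P^4\big). \label{eq:laneprime}
\end{equation}
\item In the cross task $(\Lambda,\lambda,u)$, put $y:=u+\lambda\Lambda x$. Run the clock on $A_y$ with period $p(\gamma(y),(1+1/w)k/P^2)$.
\item In the group task $y$, run the sequence of Lemma~\ref{lem:pair} for $A_y$, if $A_y$ is nonempty.
\end{enumerate}
\end{construction}

The clocks in step 2 are well defined by~\eqref{eq:group}. Those in step 1 are well defined because $|\set K|\ge(w-1)P^3$, and hence
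\[
 |A_{e,f}|\le wP\Big(\frac{(1+1/w)k}{(w-1)P^5}+1\Big)\le\Big(1+\frac4w\Big)\frac{k}{P^4}.
\]
By~\eqref{eq:prime}, the periods in step 1 are at most $(1+6/w)k/P^4$, and those in step 2 are at most $2k/P^2$. All of these primes exceed~$M$.

\section{Rendezvous Properties of the Sequences}\label{sec:prop}

\subsection{Upper Bound}

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that the following holds for all $n\ge4$. The subsets of $[n]$ of size at least $C_\epsilon(\log\log n)^{154}$ can be given hopping sequences so that any two of them, $A$ and $B$, meet on every common channel within
\[ (1+\epsilon)|A||B| \]
slots.
\end{theorem}

\begin{proof}
Choose $w$ with $(1+6/w)^3\le1+\epsilon$, and use Construction~\ref{con:main}. We have $P\le4C_wL^{11}$ and $L\le5\log\log n$, so $P^{14}\le C_\epsilon(\log\log n)^{154}$ for a suitable $C_\epsilon$.

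Let $|A|=k$, $|B|=\ell$ and $c\in A\cap B$, and let $\tau\ge0$ be the offset in~\eqref{eq:meet}. Put $y:=h_{x_A}(c)$ and $y':=h_{x_B}(c)$. By Lemma~\ref{lem:singer}, there are $e$ and $f$ with
\begin{align*}
 \alpha_A(c)&\in D_1+e+\tau, & \alpha_B(c)&\in D_1+e,\\
 y&\in D_2+f+\tau, & y'&\in D_2+f.
\end{align*}
Thus step 1 applies to both lanes $(e+\tau,f+\tau)$ and $(e,f)$, and $c$ lies in $A_{e+\tau,f+\tau}$ and in $B_{e,f}$. Let $p$ and $p'$ be the periods of the clocks on these two sets. We distinguish three cases.

{\em Case 1: $p\ne p'$.} Let $i$ and $i'$ be the ranks of $c$ in the two sets. The moduli $M_1,M_2,p,p'$ are pairwise coprime. Hence some $0\le t<Mpp'$ is mapped to $(e,f,i-\tau,i')$ by the CRT correspondence. For this $t$ we have $s_A(t+\tau)=s_B(t)=c$. By~\eqref{eq:M},
\[ Mpp'\le(1+6/w)^3k\ell\le(1+\epsilon)k\ell. \]

In the other two cases $p=p'$, so the two colors in~\eqref{eq:laneprime} are equal. It follows that
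\begin{equation}
 M\mid\tau,\qquad y-y'\in d(f),\qquad \phi_{d(f)}(x_A-x_B)=0. \label{eq:aligned}
\end{equation}
Consider a task with $W$ lanes. Since $M$ divides $\tau$, slot $i$ of this task for $B$ coincides with slot $i+W\tau/M$ of the same task for $A$. The two sequences run in the task therefore have an offset divisible by~$W$. If they meet on $c$ within $Wk\ell/(4P^8)$ slots of the task, then the users meet on $c$ within
\[ M\lceil k\ell/(4P^8)\rceil\le k\ell/2+M\le k\ell \]
slots. It remains to find such a task.

{\em Case 2: $p=p'$ and $y=y'$.} Take the group task $y$, for which $W=256\nu P^4$ is divisible by $\nu$. Both $A_y$ and $B_y$ contain $c$. By Lemma~\ref{lem:pair} and~\eqref{eq:group}, they meet on $c$ within $64\nu k\ell/P^4=Wk\ell/(4P^8)$ slots of the task.

{\em Case 3: $p=p'$ and $y\ne y'$.} The two hash maps differ at $c$, so $z:=x_A-x_B$ is nonzero. By~\eqref{eq:aligned} and Theorem~\ref{thm:detect}, there are $\Lambda\in\set L$ and $\lambda\in\F^*$ with $\lambda\Lambda z=y-y'$. Put
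\[ u:=y-\lambda\Lambda x_A=y'-\lambda\Lambda x_B. \]
In the cross task $(\Lambda,\lambda,u)$, the users run clocks on $A_y$ and $B_{y'}$, both of which contain $c$. The periods are distinct primes, because $\gamma(y)\ne\gamma(y')$. The clocks meet on $c$ within $4k\ell/P^4=Wk\ell/(4P^8)$ slots of the task, where $W=16P^4$.
\end{proof}

\subsection{Lower Bound}

The matching bound is due to Chen et al.~\cite{CRSS}; a similar count appears in~\cite{ZLW}. We repeat it in our notation.

\begin{prop}\label{prop:lower}
Let $k+\ell\le n+1$. If every $k$-set and every $\ell$-set with exactly one common channel meet within $T$ slots, where $T$ is an integer, then $T\ge k\ell$.
\end{prop}

\begin{proof}
Let $f_A(c)$ be the lower density of the times at which $s_A$ visits $c$. Let $m_B(c)$ be the number of $t<T$ with $s_B(t)=c$. If $A\cap B=\{c\}$, every $\tau\ge0$ is the difference of a time of the first kind and a time of the second kind. Hence $f_A(c)m_B(c)\ge1$.

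Choose such a pair $(A,B)$ uniformly at random. Given $A$, the channel $c$ is uniform in $A$, and likewise for $B$. The expectations of $f_A(c)$ and $m_B(c)$ are thus at most $1/k$ and $T/\ell$. The Cauchy--Schwarz inequality gives $1\le T/(k\ell)$.
\end{proof}

Together with Theorem~\ref{thm:main}, this shows that
\[ R(n,k)=(1+o(1))k^2 \]
whenever $k\le n/2$ and $k/(\log\log n)^{154}\to\infty$.

\section{Application to Channel Sets of Any Size}\label{sec:small}

\subsection{Covering Arrays}

\begin{definition}
Two words in $[k]^T$ are {\em qualitatively independent} if each of the $k^2$ ordered pairs of symbols occurs in some coordinate. For $k\ge2$, the {\em covering array number} $\CAN(m,k)$ is the least $T$ for which $[k]^T$ contains $m$ pairwise qualitatively independent words. We put $\CAN(1,k)=0$.
\end{definition}

We need three standard facts:
\begin{align}
 \CAN(mm',k)&\le\CAN(m,k)+\CAN(m',k), \label{eq:sub}\\
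 \CAN(m,k)&\le4k^2\lceil\log m/\log k\rceil, \label{eq:OA}\\
 \CAN(m,k)&\ge(k/2)\log m. \label{eq:Boll}
\end{align}
The first follows by concatenating words. For the second, take a prime $k\le p\le2k$ and the words $(u+\lambda x)_{u,\lambda\in\Z_p}$ for $x\in\Z_p$. Map their symbols onto $[k]$, and apply~\eqref{eq:sub}. For the third, the two smallest symbol classes of each word have total size at most $2T/k$. Bollob\'as's set-pair inequality~\cite{Boll}, applied to these pairs, gives $m\le2^{2T/k}$.

Gargano, K\"orner and Vaccaro~\cite{GKV} proved that, for fixed $k$ and $m\to\infty$,
\begin{equation}
 \CAN(m,k)=(k/2+o(1))\log m. \label{eq:GKV}
\end{equation}
Theorem~\ref{thm:detect} supplies a bound which is uniform in~$k$.

\begin{lemma}\label{lem:CAN}
$\CAN(m,k)=O(k^2+k^{2-1/22}\log m)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:OA} we may assume that $k$ is large. Apply Theorem~\ref{thm:detect} with $\delta=1$, with $P$ a power of two such that $k\le P^2<4k$, and with $L=\lfloor(P/C(1))^{1/11}\rfloor$. For each direction $d$, add to $\set L$ the map $z\mapsto\phi_d(z)v_d$, where $v_d$ spans $d$. For every $z\ne0$, each vector of $\F^2$ now equals $\lambda\Lambda z$ for some $\Lambda\in\set L$ and $\lambda\in\F$.

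Hence the words $(u+\lambda\Lambda x)_{\Lambda,\lambda,u}$, for $x\in\F^L$, are pairwise qualitatively independent over the alphabet $\F^2$. Their length is at most $(2P+1)P^3=O(k^2)$. Map the alphabet onto $[k]$ and apply~\eqref{eq:sub} to $\lceil(\log m)/L\rceil$ copies.
\end{proof}

\subsection{Sets of Equal Size}

\begin{theorem}\label{thm:equiv}
For all $2\le k\le n/2$,
\[ R(n,k)=\Theta\big(\CAN(\lceil\log n\rceil,k)\big), \]
with absolute implied constants. In particular,
\begin{align*}
 R(n,k)&=\Omega(k^2+k\log\log n),\\
 R(n,k)&=O(k^2+k^{2-1/22}\log\log n).
\end{align*}
For fixed $k\ge2$ and $n\to\infty$,
\[ R(n,k)=(k/2+o(1))\log\log n. \]
\end{theorem}

The proof rests on the next two propositions.

\begin{prop}\label{prop:upper}
Let $k\ge2$. The nonempty subsets of $[n]$ of size at most $k$ can be given hopping sequences which meet on every common channel within $\CAN(\lceil\log n\rceil,k)+O(k^2)$ slots.
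\end{prop}

\begin{proof}
Put $N:=k\lceil\log n\rceil$. A random map $[n]\to[k^2]$ is injective on a given set of size at most $k$ with probability greater than $1/2$. There are at most $2^N$ nonempty sets of this size. So there are maps $h_1,\ldots,h_N$ such that each of these sets is mapped injectively by one of them. Let $\omega_1,\ldots,\omega_N$ be pairwise qualitatively independent words of length $\CAN(N,k)$. Fix primes $2k<p_1<p_2\le8k$.

Write $A=\{a_0,\ldots,a_{k-1}\}$, with repetitions if necessary, and choose $x$ with $h_x$ injective on $A$. The sequence $s_A$ consists of the following phases, whose lengths do not depend on~$A$.
\begin{enumerate}
\item Read $\omega_x$, visiting $a_i$ at each symbol $i$.
\item For each $j\in[k^2]$ in turn, visit the channel $c\in A$ with $h_x(c)=j$, if there is one.
\item For $p=p_1$ and then $p=p_2$, spend $p(p-1)+k(k+1)$ slots as follows. At time $t$ visit $a_i$, where $i=(tg^t\bmod p)\bmod k$ and $g$ is a fixed primitive root mod~$p$.
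\item For $k(k+1)$ slots, visit $a_{t\bmod k}$ at time $t$.
\item From then on, visit $a_{t\bmod(k+1)}$, where $a_k:=a_0$.
\end{enumerate}
By~\eqref{eq:sub} and~\eqref{eq:OA}, the first four phases have the length claimed. Let $c\in A\cap B$.

If $\tau=0$, the users meet on $c$ in phase 1 when their indices $x$ differ, and in phase 2 otherwise. If $\tau\ge k(k+1)$, phase 4 of $B$ lies within phase 5 of $A$, and they meet on $c$ by the CRT.

If $0<\tau<k(k+1)$, one of the two primes, say $p$, does not divide $\tau$. The users share $p(p-1)$ consecutive slots of the corresponding part of phase 3. By the CRT correspondence, $(t\bmod p,\,g^t\bmod p)$ takes every value in $\Z_p\times\Z_p^*$ during these slots. Each channel of a user is represented by at least two nonzero residues mod $p$. So we can choose nonzero residues $a$ and $b$, representing $c$ for $A$ and for $B$, with $a\ne bg^\tau$. There is a shared slot $t$ with
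\[ g^t=(ag^{-\tau}-b)/\tau\quad\text{and}\quad tg^t=b \]
in $\Z_p$. Then $(t+\tau)g^{t+\tau}=a$, and the users meet on~$c$.
\end{proof}

\begin{prop}\label{prop:converse}
Let $2\le k\le T$ and $k\le n$. If $R(n,k)\le T$, then $[k]^T$ contains at least $(\log n)/(2T^5)$ pairwise qualitatively independent words.
\end{prop}

This proposition is proved in Appendix~\ref{app:converse}.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Put $R:=R(n,k)$ and $K:=\CAN(\lceil\log n\rceil,k)$. We have $K\ge k^2$ by definition, and $R\ge k^2$ by Proposition~\ref{prop:lower}. Proposition~\ref{prop:upper} gives $R\le K+O(k^2)$. Proposition~\ref{prop:converse}, \eqref{eq:sub} and~\eqref{eq:OA} give
\begin{align*}
 K&\le R+\CAN(2R^5,k)\\
  &\le R+4k^2\big(12+5\log(R/k^2)\big)\le49R.
\end{align*}
Hence $R=\Theta(K)$. The same inequalities show that $R/K\to1$ when $k$ is fixed and $n\to\infty$. The remaining statements follow from \eqref{eq:Boll}, Lemma~\ref{lem:CAN} and~\eqref{eq:GKV}.
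\end{proof}

\subsection{Sets of Unequal Size}

\begin{theorem}\label{thm:all}
All nonempty subsets of $[n]$ can be given hopping sequences so that sets of sizes $k\ge\ell$ meet on every common channel within
\[ O\big(k\ell\,(1+k^{-1/22}\log\log n)\big) \]
slots.
\end{theorem}

\begin{proof}
For a set $A$, let $\kappa\ge2$ be the least power of two with $\kappa\ge|A|$. Let $(a_i)$ be the clock on $A$ whose period is the least prime in $(\kappa,2\kappa)$. Let $(b_i)$ be the sequence of Proposition~\ref{prop:upper} with parameter $\kappa$. If two users have different values of $\kappa$, their first sequences meet on every common channel within $O(k\ell)$ slots. Otherwise $\ell\ge\kappa/2$, and their second sequences do so within the stated bound, by Lemma~\ref{lem:CAN}.

We interleave the two sequences as in~\cite{CRSS}. Block $i$ of $s_A$ has twelve slots, and consists of $a_ib_ia_ia_ib_ib_i$ written twice. Let $m$ be an integer nearest to $\tau/12$. Block $i$ of $s_B$ overlaps block $i+m$ of $s_A$ in at least six consecutive slots. Every residue mod 6 is a difference within $\{0,2,3\}$, and also within $\{1,4,5\}$. So the overlap has a slot in which both users follow their first sequences, and one in which both follow their second sequences. Both pairs are thus run with offset $m$, at one term per block.
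\end{proof}

\section{Comparison with Other Hopping Sequences}\label{sec:compare}

Table~\ref{tab} lists the worst-case times for anonymous and asynchronous users. The entries for~\cite{DRDS} and~\cite{FMR} are taken from the table in~\cite{CSL}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}\hline
Source & Time for sizes $k\ge\ell$\\ \hline\hline
Gu et al.~\cite{DRDS} & $(3+o(1))n^2$\\ \hline
Chang, Sheu and Lin~\cite{CSL} & $(2+o(1))n^2$\\ \hline
Chen et al.~\cite{CRSS} & $O(k\ell\log\log n)$\\ \hline
Chang et al.~\cite{FMR} & $9(2\lceil\log\log n\rceil+7)k\ell$\\ \hline
Theorem~\ref{thm:all}, all sets & $O(k\ell(1+k^{-1/22}\log\log n))$\\ \hline
Theorem~\ref{thm:main}, large sets & $(1+\epsilon)k\ell$\\ \hline\hline
Lower bounds in~\cite{CRSS} & $k\ell$ and $\Omega(\log\log n)$\\ \hline
Theorem~\ref{thm:equiv}, $k=\ell$ & $\Omega(k^2+k\log\log n)$\\ \hline
\end{tabular}
\medskip
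\caption{Upper and Lower Bounds on the Rendezvous Time}
\label{tab}
\end{table}

\begin{example}
For $k=\ell=\lceil\log n\rceil$, the optimal time was known to lie between $k^2$ and $O(k^2\log k)$. By Theorem~\ref{thm:main} it is $(1+o(1))k^2$.
\end{example}

Our gains are asymptotic. The constants are large, the exponents 154 and $1/22$ have not been optimized, and the hash maps are obtained by a probabilistic argument. When $k$ is unbounded but $k=o((\log\log n)^{22})$, Theorem~\ref{thm:equiv} gives the order of $R(n,k)$ as a covering array number, for which we do not obtain a closed form.

\section{Other Applications}\label{sec:other}

\subsection{Short Periods with Maximum Rendezvous Diversity}

The sequences in Construction~\ref{con:main} meet quickly but have long periods. For the full channel set, the two-dimensional correspondence of~\cite{SW} also gives an asymptotically optimal period. We start from the exponential curve of the Welch construction of Costas arrays~\cite{GT}. As in~\cite{CSL}, a few symbols are given up in order to handle the exceptional shifts.

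\begin{theorem}\label{thm:period}
There is a sequence over $[n]$ with period $(1+o(1))n^2$ which meets each of its cyclic shifts on every channel.
\end{theorem}

\begin{proof}
Let $p$ be a large prime with primitive root $g$. We first find disjoint sets $I,J\subseteq\Z_p$ of size $O(\sqrt{p\log p})$ such that
\begin{enumerate}
\item[(i)] every nonzero residue is a difference of two elements of~$I$;
\item[(ii)] for all $u\in\Z_p$ and $\rho\in\Z_p\setminus\{0,1\}$, there are $i,j\in J\setminus\{u\}$ with $u-i=\rho(u-j)$.
\end{enumerate}
Put each residue independently into $I$, into $J$, or into neither, with probabilities $\pi$, $\pi$ and $1-2\pi$, where $\pi^2=9\ln p/(p-1)$. There are fewer than $p^2$ requirements. Each asks for a pair $\{j,\psi(j)\}$ inside $I$ or $J$, where $\psi$ permutes at least $p-1$ residues without fixed points. At least $(p-1)/3$ such pairs are disjoint, so a requirement fails with probability at most $p^{-3}$. Also $|I|+|J|\le4\pi p$ with probability at least $1/2$. Hence the sets exist.

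Identify $\Z_{p(p-1)}$ with $\Z_p\oplus\Z_{p-1}$, and call $u-g^v$ the {\em height} of the cell $(u,v)$. Use the integers $c\in[p-1]\setminus(I\cup J)$ as channels. Give channel $c$ all cells of height $c$, the cells with $v=c$ and height in $I$, and the cells with $u=c$ and height in $J$. No cell is given to two channels.

Consider a nonzero shift $(a,b)$. If $a\ne0$ and $b\ne0$, the equation $g^v(g^b-1)=a$ has a solution, so two cells of height $c$ differ by $(a,b)$. If $b=0$, two cells of the second kind do, by~(i). If $a=0$, two cells of the third kind do, by~(ii) with $u=c$ and $\rho=g^b$.

There are $p-O(\sqrt{p\log p})$ channels. By the prime number theorem, this is at least $n$ for some prime $p=(1+o(1))n$. Keep $n$ channels and fill all other cells arbitrarily with them.
\end{proof}

\subsection{Covering Arrays of Nearly Minimum Length}

At most $k+1$ words of length $k^2$ can be pairwise qualitatively independent, since they form an orthogonal array. A slightly larger length allows far more words.

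\begin{theorem}
For every $\epsilon>0$ there is a constant $C'_\epsilon$ such that $\CAN(m,k)\le(1+\epsilon)k^2$ whenever $m\ge2$ and $k\ge C'_\epsilon(\log m)^{154}$.
\end{theorem}

\begin{proof}
Assume $\epsilon\le1$. Put $T:=\lfloor(1+\epsilon)k^2\rfloor$ and $n:=2^{2mT^5}$. Then $\log\log n\le\log m+10\log k+6$. If $C'_\epsilon$ is large, Theorem~\ref{thm:main} with $\epsilon/2$ gives $R(n,k)\le T$. Now apply Proposition~\ref{prop:converse}.
\end{proof}

\section{Conclusion}

Once the channel sets exceed a fixed power of $\log\log n$, the optimal time for blind rendezvous is asymptotic to the product of their sizes. For smaller sets the problem is equivalent, up to constant factors, to the construction of covering arrays. It remains to find the least power for which Theorem~\ref{thm:main} holds, and to make the construction practical.

\appendices

\section{Proof of Theorem~\ref{thm:detect}}\label{app:detect}

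Identify $\F^2$ with the ring $E:=\F[\xi]/(\xi^2)$, so that $(\alpha,\beta)$ corresponds to $\alpha+\beta\xi$. Every direction other than $\F\xi$ is spanned by a unique element $u_a:=1+a\xi$ with $a\in\F$. Note that $u_au_b=u_{a+b}$.

\begin{definition}
Let $H$ be an additive subgroup of $\F$. An {\em $(H,L,\rho)$-system} consists of linear functionals $\phi_a$ on $\F^L$, for $a\in H$, and at most $\rho|H|$ linear maps $\Lambda:\F^L\to E$. We require that, whenever $z\ne0$ and $\phi_a(z)=0$, some $\Lambda z$ lies in $\F^*u_a$.
\end{definition}

Taking each $\phi_a$ to be the identity gives an $(H,1,0)$-system. Restricting a system to a subspace gives one with smaller~$L$. The next lemma reduces the dimension at an additive cost in~$\rho$.

\begin{lemma}\label{lem:step}
Let $H=H_1\oplus\cdots\oplus H_s\oplus H'$ with $|H_i|=b$ for all $i$. Let $1\le r\le s$, and put
\[ L':=\sum_{i<r}\binom si,\qquad \eta:=\sum_{i\ge r}\binom si b^{-i}. \]
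If there is an $(H',L',\rho)$-system, then there is an $(H,2^s,\rho+\eta)$-system.
\end{lemma}

\begin{proof}
Identify $\F^{2^s}$ with the tensor power $E^{\otimes s}$ over $\F$. For $a\in\F$, let $\theta_a:E\to E$ be the $\F$-linear map with $\theta_a(u_a)=0$ and $\theta_a(\xi)=u_a$.

Let $\mathbf a=(a_1,\ldots,a_s)\in H_1\times\cdots\times H_s$, and write $u_{\mathbf a}:=u_{a_1+\cdots+a_s}$. For $J\subseteq\{1,\ldots,s\}$, let $e_J$ be the tensor whose $i$th factor is $u_{a_i}$ if $i\in J$, and $\xi$ otherwise. These tensors form a basis, which depends on $\mathbf a$. Write $z=\sum_Jz_Je_J$, and define
\[ \pi_{\mathbf a}(z):=(z_J)_{|J|<r}\in\F^{L'}. \]
For $S\subseteq\{1,\ldots,s\}$, define a linear map by
\[ \Lambda_{S,\mathbf a}(v_1\otimes\cdots\otimes v_s):=\prod_{i\in S}v_i\prod_{i\notin S}\theta_{a_i}(v_i). \]
This map depends on $a_i$ only for $i\notin S$. It satisfies
\begin{equation}
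 \Lambda_{S,\mathbf a}(e_S)=u_{\mathbf a},\qquad \Lambda_{S,\mathbf a}(e_J)=0\ \text{ if }J\not\subseteq S. \label{eq:tri}
\end{equation}

Let $\phi'_{a'}$ and $\Lambda'$ denote the members of the given system. For $a=a_1+\cdots+a_s+a'$ with $a'\in H'$, put $\phi_a:=\phi'_{a'}\circ\pi_{\mathbf a}$. We take two families of maps:
\begin{enumerate}
\item $z\mapsto u_{a'}\Lambda_{S,\mathbf a}(z)$, for all $a'$, all $\mathbf a$, and all $S$ with $|S|\ge r$;
\item $z\mapsto u_{\mathbf a}\Lambda'(\pi_{\mathbf a}(z))$, for all $\mathbf a$ and all $\Lambda'$.
\end{enumerate}
The first family has at most $|H'|\sum_{i\ge r}\binom sib^{s-i}=\eta|H|$ distinct members. The second has at most $b^s\rho|H'|=\rho|H|$.

Suppose that $z\ne0$ and $\phi_a(z)=0$. If $\pi_{\mathbf a}(z)\ne0$, some $\Lambda'$ sends it into $\F^*u_{a'}$. The corresponding map of the second family sends $z$ into $\F^*u_a$. If $\pi_{\mathbf a}(z)=0$, choose an inclusion-minimal $S$ with $z_S\ne0$. Then $|S|\ge r$, and~\eqref{eq:tri} gives $u_{a'}\Lambda_{S,\mathbf a}(z)=z_Su_a$.
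\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
Choose $s_0\ge50$ with $\sum_{i>s_0}0.94^i\le\delta/4$. Then choose a power of two $b_0$ with $(1+1/b_0)^{s_0}-1\le\delta/4$. Put
\[ \rho_s:=\frac\delta4+\sum_{s_0<i\le s}0.94^i\le\frac\delta2. \]
We show by induction on $s$ that an $(H,2^s,\rho_s)$-system exists whenever $|H|\ge b_0^{s_0}2^{11s}$. The decompositions needed in Lemma~\ref{lem:step} exist because $H$ is a vector space over the field with two elements.

For $s\le s_0$, apply Lemma~\ref{lem:step} with $s_0$ factors, $b=b_0$ and $r=1$. Here $L'=1$ and $\eta\le\delta/4$.

For $s>s_0$, apply it with $b=2^7$ and $r=\lceil s/16\rceil$. Then
\[ \eta\le8^{-s/16}\sum_{i=0}^s\binom si16^{-i}=\Big(\frac{17}{16}\,2^{-3/16}\Big)^s\le0.94^s. \]
The binary entropy of $1/16$ is less than $0.34$. Hence $L'\le2^{s'}$, where $s':=\lceil0.34s\rceil\le0.36s$. Moreover
\[ |H'|=2^{-7s}|H|\ge b_0^{s_0}2^{4s}\ge b_0^{s_0}2^{11s'}. \]
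The induction hypothesis gives an $(H',L',\rho_{s'})$-system, and $\rho_{s'}+\eta\le\rho_s$. This completes the induction.

Let $C(\delta):=\max\{2^{11}b_0^{s_0},2/\delta\}$, and take $H=\F$ and $s=\lceil\log L\rceil$. All directions except $\F\xi$ are then handled with at most $\delta P/2$ maps. For $\F\xi$, take the zero functional and the $L\le\delta P/2$ maps which send $z$ to one of its coordinates times~$\xi$.
\end{proof}

\section{Proof of Proposition~\ref{prop:converse}}\label{app:converse}

Fix hopping sequences under which any two intersecting $k$-sets meet within $T$ slots. We use only the offset $\tau=0$. The {\em pattern} of $c$ in $A$ is the set $\{t\in[T]:s_A(t)=c\}$.

Call $S\subseteq[T]$ {\em robust} for $c$ if, for every $Z\subseteq[n]\setminus\{c\}$ with $|Z|<k$, some $k$-set disjoint from $Z$ contains $c$ with pattern $S$. Any two robust sets $S$ and $S'$ for $c$ intersect. To see this, take $A$ in which $c$ has pattern $S$, and then $B$ disjoint from $A\setminus\{c\}$ in which $c$ has pattern $S'$. These two sets can meet only on~$c$.

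\begin{lemma}\label{lem:Y}
There is a set $Y\subseteq[n]$ with $|Y|\ge n/(k2^{T+1})$ such that, for every $k$-set $A\subseteq Y$ and every $c\in A$, the pattern of $c$ in $A$ is robust for~$c$.
\end{lemma}

\begin{proof}
For each $S$ which is not robust for $c$, choose a set $Z$ showing this. Let $Z_c$ be the union of the chosen sets, so $|Z_c|\le(k-1)2^T$. Join each $c$ to the elements of $Z_c$. The resulting graph has average degree at most $(k-1)2^{T+1}$. By Tur\'an's theorem it has an independent set $Y$ of the stated size. If $c\in A\subseteq Y$, then $A$ is disjoint from $Z_c$, so the pattern of $c$ is robust.
\end{proof}

Let $\Omega:=[k]^T$, and let $m\ge1$ be the largest number of pairwise qualitatively independent words in $\Omega$. For a channel $c$ and a word $\omega$, write $c(\omega)=i$ if $\omega^{-1}(i)$ is robust for $c$. There is at most one such $i$. If there is none, $c(\omega)$ is undefined.

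A set $X\subseteq Y$ {\em shatters} $W\subseteq\Omega$ if every map $W\to[k]$ is of the form $\omega\mapsto c(\omega)$ for some $c\in X$. Let $\sh(X)$ be the number of sets shattered by $X$. Since robust sets for one channel intersect, the words in a shattered set are pairwise qualitatively independent. For nonempty $X$ we therefore have
\begin{equation}
 1\le\sh(X)\le(|\Omega|+1)^m. \label{eq:sh}
\end{equation}

\begin{lemma}\label{lem:halve}
For $X\subseteq Y$ and $\omega\in\Omega$, put $X_i:=\{c\in X:c(\omega)=i\}$. There is a symbol $i=i(X,\omega)$ with $\sh(X_i)\le(1-1/k)\sh(X)$.
\end{lemma}

\begin{proof}
A set $W$ shattered by some $X_i$ is shattered by $X$ and does not contain $\omega$. If all $k$ of the sets $X_i$ shatter $W$, then $X$ also shatters $W\cup\{\omega\}$. As $k\le2(k-1)$, it follows that $\sum_i\sh(X_i)\le(k-1)\sh(X)$.
\end{proof}

Fix the choices $i(X,\omega)$ and an ordering of $\Omega$. For each $c\in Y$, start with $X=Y$ and go through the words in order. At the word $\omega$, let $i=i(X,\omega)$. If $c(\omega)=i$, mark $\omega$ and replace $X$ by $X_i$. The set $X$ always contains $c$. By~\eqref{eq:sh} and Lemma~\ref{lem:halve}, at most $\mu:=km\ln(|\Omega|+1)$ words are marked.

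We claim that no $k$ distinct channels $c_0,\ldots,c_{k-1}\in Y$ mark the same words. Suppose that they do. By induction along the ordering, they have the same set $X$ at every step. Put $A:=\{c_0,\ldots,c_{k-1}\}$, and let $\omega$ be the word with $s_A(t)=c_{\omega(t)}$ for $t\in[T]$. By Lemma~\ref{lem:Y}, $c_i(\omega)=i$ for every $i$. So exactly one of the $k\ge2$ channels marks $\omega$, which is a contradiction.

There are at most $(|\Omega|+1)^\mu$ possible sets of marked words, so $|Y|\le k(|\Omega|+1)^\mu$. Since $2\le k\le T$, we have $\log(|\Omega|+1)\le T^2$. With Lemma~\ref{lem:Y}, this gives
\[ \log n\le T+1+2\log k+kmT^4\le2mT^5, \]
and Proposition~\ref{prop:converse} follows.

\section{Proof of Lemma~\ref{lem:pair}}\label{app:pair}

The argument is that of~\cite{CRSS}. For channels $a<b$, let $\chi(a,b)$ be the most significant binary position in which they differ, written with $\lceil\log\log n\rceil$ bits. If $a<c<b$, then $c$ has digit 1 at $\chi(a,c)$ and digit 0 at $\chi(c,b)$. Hence $\chi(a,c)\ne\chi(c,b)$.

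The {\em frame} of $\{a,b\}$ has $\nu$ slots. It is obtained by writing $01$, then $\chi(a,b)$, then the complement of $\chi(a,b)$, and replacing 0 by $a$ and 1 by $b$. The frame of a single channel is constant.

Two aligned frames which both contain $c$ meet on $c$. This is clear if one of them is constant. If $c$ is the smaller channel in both, or the larger in both, they meet in the first or second slot. Otherwise their values of $\chi$ differ, so both $(0,1)$ and $(1,0)$ occur as pairs of simultaneous bits.

For a set $X$, let $p<p'\le4|X|$ be the two least primes which are at least $|X|$. Frame $r$ of its sequence is the frame of the channels in term $r$ of the two clocks on $X$ with periods $p$ and $p'$. If the offset is divisible by $\nu$, the frames of $X$ and $Y$ are aligned. One of the primes of $X$ differs from one of the primes of $Y$. By the CRT, any common channel lies in two simultaneous frames within the first $16|X||Y|$ frames.

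\end{document}
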